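\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\title{On The Davenport Constant Of Boxes And Balls\\ And Integer Linear Systems With A Group Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Davenport constant $\Dav(X)$ of a finite set $X\subset\ZZ^m$ is the largest length of a minimal zero-sum sequence over $X$. For the cube $[-N,N]^m$, it is also the largest $l_1$-norm of a Graver basis element of a matrix with $m$ rows and entries bounded by $N$. Its order of growth is $N^m$, but for $m\ge2$ the known lower and upper bounds differ by a constant factor.

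In this paper, we find the constant in every dimension. For any convex body $K$ with the origin in its interior, $\Dav(NK\cap\ZZ^m)/N^m$ tends to the largest normalized volume of a simplex that lies in $K$ and contains the origin. For the cube, the limit is the maximal determinant of a $\pm1$-matrix of order $m+1$. This answers a question of Plagne and Tringali. For Euclidean balls, and for cubes when a Hadamard matrix of order $m+1$ exists, we show more: for large $N$, the exact value is attained by a sequence with $m+1$ distinct terms.

The proof is an induction over integer linear systems in the standard form with a group constraint. It also gives the conjectured volume bounds for torus invariants and for toric ideals, up to a factor $1+\eps$, when the lattice width is large.
\end{abstract}

\section{Introduction}

\subsection{Basic Definitions And Notations}

The $j$-th column of a matrix $A$ is denoted by $A_j$, and $A_J$ consists of the columns with indices in $J$. We write $\one$ for the all-one vector and $e_j$ for the unit vectors. A vector indexed by a subset of coordinates is extended by zeros when necessary. For $A\in\ZZ^{m\times n}$ of rank $m$, let $\Delta(A)$ be the largest absolute value of an $m\times m$ minor, with $\Delta(A)=1$ for $m=0$.

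\begin{definition}
A \emph{sequence} over $X\subset\ZZ^m$ is a finite family of elements of $X$, with repetitions allowed. A nonempty sequence is a \emph{minimal zero-sum sequence} if its sum is zero and no nonempty proper sub-sequence has zero sum. The \emph{Davenport constant} $\Dav(X)$ is the largest length of such a sequence.
\end{definition}

\begin{definition}
The \emph{Graver basis} of $A$ consists of the nonzero $g\in\ZZ^n$ with $Ag=0$ that are not a sum of two nonzero integer kernel vectors lying in a common orthant.
\end{definition}

\begin{definition}
Let $K\subset\RR^m$ be a convex body with the origin in its interior. We put
$$
V(K)=\max\bigl\{m!\cdot\vol\conv(v_0,\dots,v_m)\colon v_i\in K,\ 0\in\conv(v_0,\dots,v_m)\bigr\}.
$$
We call $K$ \emph{non-degenerate} if every simplex attaining the maximum has the origin in its interior. By $H_n$ we denote the maximal determinant of a $\pm1$-matrix of order $n$.
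\end{definition}

We use two classical facts. The first is the Steinitz lemma with the constant of Grinberg and Sevast'yanov \cite{GS}: vectors in $\RR^m$ of norm at most $1$ that sum to zero can be ordered so that all partial sums have norm at most $m$. The norm is arbitrary.

The second concerns a lattice $L\subseteq\ZZ^M$ of rank $s$ with Euclidean successive minima $1\le\lambda_1\le\dots\le\lambda_s$. By Minkowski's Second Theorem, $\lambda_1\cdots\lambda_s=O_s(\det L)$, and every point of $\spn L$ is within $s\lambda_s$ of $L$. In particular, for fixed $M$ this distance is $O(\det L)$, and only finitely many such lattices have determinant below a given bound.

\subsection{Systems In The Standard Form With A Group Constraint}

\begin{definition}
Let $A\in\ZZ^{m\times n}$ have rank $m\geq 0$, let $\GC$ be a finite Abelian group, and let $g_1,\dots,g_n\in\GC$. These data define a \emph{system} $\SC$:
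$$
Ax=0,\qquad \sum_{j=1}^n x_jg_j=0,\qquad x\in\ZZ^n.
$$
Its \emph{columns} are the elements $\gamma_j=(A_j,g_j)$ of $\Gamma=\ZZ^m\oplus\GC$, and we put $\Delta^*=\Delta(A)\cdot|\GC|$. A nonzero solution $u\ge0$ is \emph{minimal} if $0$ and $u$ are the only solutions $x$ with $0\le x\le u$.
\end{definition}

Gribanov, Shumilov, Malyshev and Pardalos \cite{GSMP} showed that systems in the canonical form are equivalent to systems in the standard form with a group constraint, and that their largest minor becomes $\Delta^*$ under this equivalence. This is the idea on which our proof rests. If some variables are released from their sign constraints, they can be eliminated, and the result is again a system with a group constraint and a controlled value of $\Delta^*$. Thus the class is suitable for induction on $m$, even when the original system has no group.

\begin{definition}
A \emph{Cramer vector} of $\SC$ is a nonzero vector $c\ge0$ with $Ac=0$, supported in a set $J$ of size $m+1$, such that $c_j=|\GC|\cdot|\det A_{J\setminus j}|$ for $j\in J$. Let $\CC$ be the set of Cramer vectors, and let
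$$
\rho(h)=\max\{h^\top c\colon c\in\CC\cup\{0\}\},\qquad h\in\RR^n.
$$
\end{definition}

Every Cramer vector is a solution, and $\|c\|_1\le(m+1)\Delta^*$. If $\GC$ is trivial, then $\conv(A_J)$ is a simplex containing the origin, $\|c\|_1=m!\vol\conv(A_J)$, and $c/\|c\|_1$ is the vector of barycentric coordinates of the origin.

\begin{definition}
Let $\omega(A)$ be the minimum of $\|A^\top y\|_\infty$ over the nonzero $y\in\ZZ^m$ that are orthogonal to at least one nonzero column of $A$. If there is no such $y$, then $\omega(A)=\infty$.
\end{definition}

If $y$ is the cofactor vector of $m-1$ independent columns, then the entries of $A^\top y$ are minors of $A$, up to sign. Hence a lower bound on $\|A^\top y\|_\infty$ for all nonzero integer $y$ is also a lower bound on $\Delta(A)$, and $\Delta(A)\ge\omega(A)$ for $m\ge2$.

The next bound is the pigeonhole argument of \cite{EW} in the form used in \cite{GSMP}. For $m=0$ it is due to Gomory \cite{Gomory}.

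\begin{lemma}\label{basic_lm}
Every minimal solution satisfies $\|u\|_1\le(2m+1)^m\Delta^*$.
\end{lemma}
\begin{proof}
Choose an $m\times m$ sub-matrix $B$ with $|\det B|=\Delta(A)$, and let $\|v\|_B=\|B^{-1}v\|_\infty$. By Cramer's rule, $\|A_j\|_B\le1$ for all $j$. Counting in each coset of $B\ZZ^m$, we get
\begin{equation}\label{count_eq}
\bigl|\{v\in\ZZ^m\colon\|v\|_B\le R\}\bigr|\le(2R+1)^m\Delta(A)\qquad\text{for }R\in\ZZ_{\ge0}.
\end{equation}
Take $u_j$ copies of each $\gamma_j$, and order them by the Steinitz lemma applied to their components in $\ZZ^m$. By minimality, the $\|u\|_1$ nonempty partial sums are distinct elements of $\Gamma$. It remains to use \eqref{count_eq} with $R=m$.
\end{proof}

\subsection{The Problems Under Consideration And Motivation Of This Paper}

For $m=1$ and $N\ge2$, it is classical that $\Dav([-N,N]\cap\ZZ)=2N-1$, see \cite{Lambert,DGS}. For higher dimensions, Plagne and Tringali \cite{PT} proved
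\begin{equation}\label{PT_eq}
(2N-1)^m\le\Dav\bigl([-N,N]^m\cap\ZZ^m\bigr)\le\bigl(2(m-1+1/m)N+1\bigr)^m
\end{equation}
and asked about the asymptotic behaviour as $N\to\infty$. Girard and Plagne \cite{GP} returned to the problem in dimensions two and three, for cubes and for Euclidean balls. Their lower bounds come from sequences with only $m+1$ distinct terms, and they conjecture that such sequences are extremal. To our knowledge, the leading constant has not been determined for any $m\ge2$.

The same quantity appears in integer programming. After changing the signs of some columns, a Graver basis element becomes a minimal zero-sum sequence. So the middle term of \eqref{PT_eq} is the best possible bound on $\|g\|_1$ for matrices with $m$ rows and entries in $[-N,N]$. The bound in common use is $(2mN+1)^m$, due to \cite{EHK}, which follows the method of \cite{EW}.

Two algebraic conjectures concern the same sequences. Let an $m$-dimensional torus act with weights $A_1,\dots,A_n$, and let $P$ be their convex hull. Wehlau \cite{Wehlau} proved that the invariants are generated in degree at most $\max\{n-m-1,1\}\cdot m!\vol(P)$, and he conjectured that the first factor can be dropped. For a projective toric variety $X$, Graver basis elements have degree at most $\operatorname{codim}X\cdot\deg X$ \cite{Sturmfels}, while the Eisenbud--Goto conjecture \cite{EG} predicts generators of degree at most $\deg X$.

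\section{Description Of The Results And Related Papers}

The first part of the paper, Sections \ref{tools_sec} and \ref{main_sec}, treats general systems with a group constraint. The second part, Section \ref{app_sec}, applies it to the problems above.

\subsection{Results Of The First Part Of This Paper}

\begin{enumerate}
\item We prove a sparsity statement for all minimal solutions. If the columns are distinct, then all but $\eps\Delta^*$ of the mass of $u$ lies on a bounded number of coordinates. See Lemma \ref{sparse_lm}.

\item We prove that, when $\Delta(A)$ and $\omega(A)$ are large, every minimal solution is within $l_1$-distance $\eps\Delta^*$ of $\conv(\CC\cup\{0\})$. The threshold depends only on $\eps$ and on the number of generators of $\Gamma$. It does not depend on $n$. See Theorem \ref{main_th}.
\end{enumerate}

\subsection{Results Of The Second Part Of This Paper}

\begin{enumerate}
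\item For every $m$ and every convex body $K$ with the origin in its interior,
$$
\Dav(NK\cap\ZZ^m)=\bigl(V(K)+o(1)\bigr)N^m.
$$
The constant is $H_{m+1}$ for the cube and $(m+1)^{(m+1)/2}m^{-m/2}$ for the unit ball. For the cube and $m=2,3,4,5$, it equals $4,16,48,160$. In general $H_{m+1}\le(m+1)^{(m+1)/2}$, while the upper bound in \eqref{PT_eq} has a leading constant of order $(2m)^m$. See Theorem \ref{asymp_th} and Corollary \ref{cube_cor}.

\item If $K$ is non-degenerate and $N$ is large, then the exact value is attained by a sequence with $m+1$ distinct terms. This covers balls in all dimensions, and cubes whenever a Hadamard matrix of order $m+1$ exists, for example for $m=3$. See Theorem \ref{exact_th}.

\item In fixed dimension and for large lattice width, the factors $n-m-1$ and $\operatorname{codim}X$ in the two algebraic bounds can be replaced by $1+\eps$. See Corollary \ref{alg_cor}.
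\end{enumerate}

We do not obtain explicit thresholds. For degenerate bodies, such as the square, we prove only the asymptotic formula. The two algebraic conjectures are not proved in full.

\subsection{Other Related Papers}

The use of the Steinitz lemma for such bounds goes back at least to \cite{DGS}. The maximum over sequences with minimal support is studied in \cite{BGGS} as the elementary Davenport constant. Henk, Kuhlmann and Weismantel \cite{HKW} study a conjecture on the height of Hilbert basis elements with respect to generators normalized by minors, and Theorem \ref{main_th} is an approximate statement of this kind. Sharp proximity bounds in terms of minors are considered in the recent papers \cite{AAJO,KX}.

The principle behind Lemma \ref{sparse_lm}, that many distinct terms produce many sub-sums, is classical \cite{Olson}. It is also used in recent Knapsack algorithms \cite{CLMZ,Jin}. The rounding in Lemma \ref{split_lm} is the usual vertex argument, see \cite{BG}. The function $\Phi$ in the proof of Theorem \ref{exact_th} is modelled on the structure of long minimal zero-sum sequences in cyclic groups, found by Savchev and Chen \cite{SC} and by Yuan \cite{Yuan}.

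\section{Sparsity And Contraction For Systems With A Group Constraint}\label{tools_sec}

\subsection{A Sparsity Bound For Minimal Solutions}

We write $\Sigma(T)$ for the sum of a sequence $T$.

\begin{lemma}\label{split_lm}
Let $T$ be a sequence of vectors of norm at most $1$ in $\RR^m$, with $q\ge0$ pairwise disjoint marked sub-sequences. Then $T$ can be split into $T_1$ and $T_2$ so that $\|\Sigma(T_i)-\Sigma(T)/2\|\le m$ and each $T_i$ contains at least $q/2-m-1$ of the marked sub-sequences entirely.
\end{lemma}
The proof is given in the Appendix.

\begin{lemma}\label{sparse_lm}
For all $k\ge1$ and $\eps>0$ there is $\delta>0$ with the following property. If $\Gamma$ is generated by $k$ elements, the columns $\gamma_j$ are distinct, and $u$ is a minimal solution, then
$$
\sum_{j\colon u_j\le\delta\Delta^*}u_j\le\eps\Delta^*.
$$
\end{lemma}
\begin{proof}
First we remove the group. Write $\GC=\bigoplus_{l=1}^{k-m}\ZZ/s_l$, represent the $l$-th component of each $g_j$ in $\{0,\dots,s_l-1\}$, and append the columns $-s_le_{m+l}$. We get a matrix $\hat A$ with $k$ rows and distinct columns. The vector $u$ extends uniquely to a solution of $\hat Ax=0$, and this extension is minimal. By the Laplace expansion, $\Delta^*\le\Delta(\hat A)\le k!\,\Delta^*$. So we may assume that $\GC$ is trivial and $m=k$.

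Let $U$ be the sequence with $u_j$ copies of $A_j$. We use the norm $\|\cdot\|_B$ from Lemma \ref{basic_lm}. Fix an even integer $\ell$, and divide the unit ball into $(2\ell)^m$ cells of diameter $1/\ell$. A \emph{cluster} is a sub-sequence of $\ell$ distinct vectors from one cell. Take a maximal family of disjoint clusters in $U$, and let $q$ be its size. Among the remaining terms, each cell contains fewer than $\ell$ distinct vectors. Therefore,
\begin{equation}\label{light_eq}
\sum_{j\colon u_j\le\delta\Delta^*}u_j\le q\ell+(2\ell)^m\ell\,\delta\Delta^*.
\end{equation}
We claim that $q=O_m(\Delta^*/\ell^2)$. The Lemma then follows by choosing $\ell$ large and then $\delta$ small.

Let $q\ge1$, and let $t\ge0$ be the least integer with $q/2^t<4m+6$. Apply Lemma \ref{split_lm} recursively for $t$ rounds. This splits $U$ into $2^t>q/(4m+6)$ parts. The sum of each part has norm at most $2m$. Each part contains a cluster, because for $t\ge1$ it contains at least $q/2^t-2m-2\ge1$ of them. By the Steinitz lemma, the parts can be ordered so that every initial union has a sum of norm at most $2m^2$.

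Consider a part $T$, a cluster $X\subseteq T$, and the union $U_T$ of the earlier parts. By Lemma \ref{split_lm}, there is $T'\subseteq T\setminus X$ whose sum is within $m$ of $\Sigma(T\setminus X)/2$. For $X'\subset X$ of size $\ell/2$, the sum $\Sigma(X')$ is within $1$ of $\Sigma(X)/2$. Hence all the sequences
\begin{equation}\label{family_eq}
U_T\cup T'\cup X',\qquad X'\subset X,\ |X'|=\ell/2,
\end{equation}
have sums of norm at most $R=2m^2+2m+1$. They have at least $\ell^2/4$ different sums. Indeed, order $X$ lexicographically, and pass from its lower half to its upper half by moving one element by one position at a time. There are $\ell^2/4$ moves, and each of them increases the sum.

Two sequences \eqref{family_eq} that belong to different parts are nested. Their difference is a nonempty proper sub-sequence of $U$, so their sums are different. By \eqref{count_eq}, $2^t\ell^2/4\le(2R+1)^m\Delta^*$, which proves the claim.
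\end{proof}

\subsection{Contraction Of A Set Of Columns}

Let $M\subseteq\{1,\dots,n\}$ and $r=\rank A_M$. A \emph{base} of $M$ is a set $\sigma\subseteq M$ with $|\sigma|=\rank A_\sigma=r$. Let $\Gamma_M$ be the subgroup generated by the $\gamma_j$, $j\in M$, and put
$$
\iota_\sigma(M)=[\Gamma_M:\Gamma_\sigma].
$$
This index does not decrease when $M$ is enlarged without changing its rank. Let $L(M)$ be the lattice of solutions supported on $M$. It spans $\ker A_M$.

Write $\Gamma/\Gamma_M\cong\ZZ^{m-r}\oplus\GC'$. The images of the $\gamma_j$, $j\notin M$, are the columns of a system $\SC/M$ with $m-r$ rows. We denote its matrix by $A'$ and put $\Delta'=\Delta(A')\cdot|\GC'|$. For a real vector $z$ with $A'z=0$, let $E_\sigma z$ be the unique vector of $\ker A$ that equals $z$ outside $M$ and vanishes on $M\setminus\sigma$.

\begin{lemma}\label{contr_lm}
Let $\sigma$ be a base of $M$.
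\begin{enumerate}
\item We have $\iota_\sigma(M)\Delta'\le\Delta^*$ and $\det L(M)\le2^{|M|}\max_{\sigma'}\iota_{\sigma'}(M)$, where $\sigma'$ runs over the bases of $M$.
\item If $z$ is a solution of $\SC/M$, then the solutions of $\SC$ that equal $z$ outside $M$ form a coset of $L(M)$ in $E_\sigma z+\spn L(M)$.
\item If $c'$ is a Cramer vector of $\SC/M$ and $E_\sigma c'\ge0$, then $\iota_\sigma(M)E_\sigma c'\in\CC$.
\item There is a matrix $Y$ with $(E_\sigma z)_\sigma=Yz$ for all $z\in\ker A'$, whose entries and $2\times2$ minors have absolute value at most
$$
\kappa=\frac{\Delta^*}{\iota_\sigma(M)\Delta'}.
$$
\item If $1\le r<m$, then $\min\{\Delta(A'),\omega(A')\}\ge\omega(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every set $\tau$ of $m-r$ indices outside $M$,
\begin{equation}\label{index_eq}
|\GC|\cdot|\det A_{\sigma\cup\tau}|=\iota_\sigma(M)\cdot|\GC'|\cdot|\det A'_\tau|.
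\end{equation}
Both sides vanish if $A'_\tau$ is singular. Otherwise $\Gamma_\tau\cap\Gamma_M=0$, and \eqref{index_eq} says that $[\Gamma:\Gamma_{\sigma\cup\tau}]=[\Gamma_{M\cup\tau}:\Gamma_{\sigma\cup\tau}]\cdot[\Gamma:\Gamma_{M\cup\tau}]$. This gives the first inequality of Statement 1.

Next, $\Gamma_M/\Gamma_\sigma\cong\ZZ^M/(L(M)+\ZZ^\sigma)$. So the numbers $\iota_{\sigma'}(M)$ are the absolute values of the nonzero maximal minors of a basis of $L(M)$. The second inequality follows from the Cauchy--Binet formula.

Statement 2 is the definition of the quotient group. For Statement 3, let $J'$ be the index set of $c'$. The kernel of $A_{\sigma\cup J'}$ is a line, spanned by the vector of signed minors. By \eqref{index_eq}, the entries of $\iota_\sigma(M)E_\sigma c'$ on $J'$ have the required size.

For Statement 4, choose $\tau$ with $|\det A'_\tau|=\Delta(A')$, and put $B=A_{\sigma\cup\tau}$. By \eqref{index_eq}, $|\det B|=\Delta(A)/\kappa$. Let $Y$ be the sub-matrix of $-B^{-1}A$ with rows in $\sigma$ and columns outside $M$. Every minor of $B^{-1}A$ is, up to sign, an $m\times m$ minor of $A$ divided by $\det B$.

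Finally, a nonzero integer functional on $\ZZ^{m-r}$ lifts to a nonzero integer functional on $\ZZ^m$ that vanishes on the columns of $A_M\ne0$. Hence $\|A'^\top y\|_\infty\ge\omega(A)$ for all nonzero integer $y$, and Statement 5 follows.
\end{proof}

\section{Minimal Solutions And Cramer Vectors}\label{main_sec}

\begin{theorem}\label{main_th}
For all $k\ge1$ and $\eps_0>0$ there is $W$ with the following property. Let $\Gamma$ be generated by $k$ elements, and let either $m=0$ or $\min\{\Delta(A),\omega(A)\}\ge W$. Then every minimal solution $u$ satisfies
\begin{equation}\label{main_eq}
h^\top u\le\rho(h)+\eps_0\|h\|_\infty\Delta^*\qquad\text{for all }h\in\RR^n.
\end{equation}
Equivalently, the $l_1$-distance from $u$ to $\conv(\CC\cup\{0\})$ is at most $\eps_0\Delta^*$.
\end{theorem}

The two forms are equivalent by separation. We prove \eqref{main_eq} by induction on $m\le k$. For $m=0$, the Cramer vectors are $|\GC|e_j$, and $h^\top u\le\rho(h)$ by Lemma \ref{basic_lm}.

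Let $m\ge1$, and suppose that the Theorem fails. Then there is a sequence of triples $(\SC,u,h)$ that violate \eqref{main_eq}, with $\|h\|_\infty\le1$ and $\min\{\Delta(A),\omega(A)\}\to\infty$. After scaling $h$, we may assume that $h^\top u>\rho(h)+\eps_0\Delta^*$. We omit the index of the sequence. Asymptotic notation refers to this index, and inequalities are claimed for all sufficiently late members.

It is enough to prove the following. For every $\eta\in(0,1/10)$, along a subsequence, there are $c\in\CC$ and $t$ such that
\begin{equation}\label{goal_eq}
h^\top u\le t\cdot h^\top c+\eta\Delta^*,\qquad0<t\le1+6\eta.
\end{equation}
Since $0\le\rho(h)\le(m+1)\Delta^*$, this is a contradiction for small $\eta$.

\subsection{Heavy Columns}

We may assume that the columns $\gamma_j$ are distinct. Indeed, among equal columns we keep one with the largest $h_j$ and move the whole multiplicity to it. This preserves minimality, $\Delta^*$ and $\omega(A)$. It does not decrease $h^\top u$ and does not increase $\rho(h)$.

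Number the columns so that $u_1\ge u_2\ge\cdots$, with $u_j=0$ for $j>n$. By Lemma \ref{basic_lm} and a diagonal argument, we may assume that each $u_j/\Delta^*$ converges. Let $\HC$ be the set of $j$ with a positive limit. This set may be infinite. By Lemmas \ref{basic_lm} and \ref{sparse_lm}, for every $\eps>0$ all sufficiently large finite sets $M\subseteq\HC$ satisfy
\begin{equation}\label{tail_eq}
\|z^0\|_1\le\eps\Delta^*,\qquad\text{where $z^0$ is the restriction of $u$ to the complement of $M$.}
\end{equation}
Since $\|u\|_1>\eps_0\Delta^*$, the set $\HC$ is nonempty. If $A_j=0$, then $u_j\le|\GC|=o(\Delta^*)$ by minimality. So $A_j\ne0$ for $j\in\HC$.

By another diagonal argument, the rank of $A_M$ is eventually constant for each finite $M\subseteq\HC$. Let $r\ge1$ be the largest of these ranks. From now on, $M$ denotes a fixed finite subset of $\HC$ of rank $r$, and $\sigma$ denotes a base of $M$. We may also assume that every ratio $\iota_\sigma(M)/\Delta^*$ converges. For each $\sigma$, fix $a=a(\sigma)>0$ with $u_j\ge a\Delta^*$ for $j\in\sigma$. Note that $z^0$ is a solution of $\SC/M$.

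Call a real vector $x$ with $0\le x\le u$ \emph{deep} if $x_j$ and $u_j-x_j$ are $\Omega(\Delta^*)$ for all $j\in M$. The minimality of $u$ is used through two observations.
\begin{itemize}
\item[(P)] No solution is within $o(\Delta^*)$ of a deep vector and equal to it outside $M$. Such a solution would lie between $0$ and $u$ and differ from both.
\item[(Q)] If a lattice $L_0\subseteq L(M)$ takes only finitely many values, then $\spn L_0$ contains no nonzero nonnegative vector. Otherwise $L_0$ would contain such a vector of bounded size.
\end{itemize}

\subsection{Case 1: Some Index Has The Order $\Delta^*$}\label{case1_subs}

Suppose that $\iota_\sigma(M_1)\ge b\Delta^*$ for some $\sigma$, $M_1$ and a constant $b>0$. Choose $\eps$ with
$$
\eps\le\frac{\eta ab}{4m}\qquad\text{and}\qquad\eps\Bigl(1+\frac mb\Bigr)\le\eta,
$$
and then choose $M\supseteq M_1$ satisfying \eqref{tail_eq}. Put $L=L(M)$. We have $\kappa\le1/b$, so
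\begin{equation}\label{Ysmall_eq}
\|Yz\|_\infty\le\frac{\eps\Delta^*}{b}\le\frac{\eta a\Delta^*}{4m}\qquad\text{for }0\le z\le z^0.
\end{equation}
Therefore, the vector $u'=u-E_\sigma z^0\in\spn L$ satisfies
\begin{equation}\label{uprime_eq}
\|u'-u\|_1\le\eta\Delta^*,\qquad(1-\eta)u_j\le u'_j\le(1+\eta)u_j\quad\text{for }j\in M.
\end{equation}

Let $s\ge1$ be the rank of $L$. The vector $u'/2$ is deep, so by (P) the last successive minimum of $L$ is $\Omega(\Delta^*)$. On the other hand, $\det L=O(\Delta^*)$ by Lemma \ref{contr_lm}. By Minkowski's Second Theorem, the first $s-1$ minima are bounded. Let $L_0$ be the intersection of $L$ with the span of the corresponding $s-1$ vectors. Along a subsequence, $L_0$ is constant.

By (Q), $u'\notin\spn L_0$. Let $\varphi$ be the linear function on $\spn L$ with
$$
\ker\varphi=\spn L_0,\qquad\varphi(L)=\ZZ,\qquad\beta:=\varphi(u')>0.
$$
We claim that $\beta<1+2\eta$. Otherwise, put $p=\lfloor\beta/(1+2\eta)\rfloor\ge1$. The ratio $p/\beta$ lies between $1/(2+4\eta)$ and $1/(1+2\eta)$, so the vector $(p/\beta)u'$ is deep by \eqref{uprime_eq}. The value of $\varphi$ on it is an integer. Hence it is within $O(1)$ of $L$, which contradicts (P).

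The polyhedron $\{x\in u'+\spn L_0\colon x\ge0\}$ is bounded by (Q). Let $x^*$ be a vertex that maximizes $h^\top x$. No nonzero vector of $\spn L_0$ is supported in the support of $x^*$. Since $L_0$ has corank one in $L$, the kernel vectors of $A$ supported there form a line. So $x^*$ is a positive multiple of a Cramer vector $c\in L$. Precisely,
\begin{equation}\label{case1_eq}
x^*=\frac{\beta}{\varphi(c)}\,c,\qquad\varphi(c)\in\ZZ_{\ge1}.
\end{equation}
Together with $h^\top u\le h^\top x^*+\eta\Delta^*$, this gives \eqref{goal_eq}.

\subsection{Case 2: All Indices Are $o(\Delta^*)$}\label{case2_subs}

Now suppose that $\iota_\sigma(M)=o(\Delta^*)$ for all $\sigma$ and $M$. By Lemma \ref{contr_lm}, every point of $\spn L(M)$ is within $o(\Delta^*)$ of $L(M)$.

Fix $\sigma$. Put $C_0=(2m+1)^m$ and $\eps_1=mC_0\eps/(\eta a)$, where $\eps$ is so small that
$$
m\eps_1\le\eta a/2\qquad\text{and}\qquad\eps+(2m+2)\eps_1\le\eta.
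$$
Let $M\supseteq\sigma$ be any set satisfying \eqref{tail_eq}, and put $y=Yz^0$. Write $z^0$ as a sum of minimal solutions of $\SC/M$, which we call \emph{blocks}. Blocks and Cramer vectors of $\SC/M$ have $l_1$-norm at most $C_0\Delta'$.

\medskip
\textbf{Step 1: no sum of blocks is nearly proportional to $y$.} If $z$ is the sum of some of the blocks, then
\begin{equation}\label{far_eq}
\|Yz-\xi y\|_2>\eta a\Delta^*/2\qquad\text{for all }\xi\in[\eta,1-\eta].
\end{equation}
Otherwise, consider $x=\xi u+E_\sigma(z-\xi z^0)$. It equals $z$ outside $M$, equals $\xi u$ on $M\setminus\sigma$, and equals $\xi u_\sigma+Yz-\xi y$ on $\sigma$. So it is deep. It lies in $E_\sigma z+\spn L(M)$, and Statement 2 of Lemma \ref{contr_lm} gives a contradiction with (P).

Taking $z=0$ and $\xi=1/2$, we get $\|y\|_2>\eta a\Delta^*$. Also $\|y\|_2\le m\kappa\eps\Delta^*$ and $\kappa\Delta'\le\Delta^*$. It follows that
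\begin{equation}\label{small_eq}
C_0\Delta'\le\eps_1\Delta^*.
\end{equation}

\medskip
\textbf{Step 2: one block accounts for almost all of $y$.} Decompose
$$
Yz=\alpha(z)\,y+f(z),\qquad f(z)\perp y.
$$
The maps $\alpha$ and $f$ are linear, $\alpha(z^0)=1$, and $f(z^0)=0$. By the bound on the $2\times2$ minors of $Y$, the parallelogram spanned by $Yz$ and $y$ has area at most $m\kappa\|z\|_1\|z^0\|_1$. This area equals $\|f(z)\|_2\|y\|_2$. Hence
\begin{equation}\label{perp_eq}
\|f(z)\|_2\le\eps_1\Delta^*\qquad\text{whenever }\|z\|_1\le C_0\Delta'.
\end{equation}
By the Steinitz lemma, the blocks can be ordered so that every partial sum $z$ has $\|f(z)\|_2\le m\eps_1\Delta^*\le\eta a\Delta^*/2$. By \eqref{far_eq}, no partial sum has $\alpha(z)\in[\eta,1-\eta]$. The values of $\alpha$ start at $0$ and end at $1$. So some block $z^1$ satisfies
\begin{equation}\label{jump_eq}
\alpha(z^1)\ge1-2\eta.
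\end{equation}

\medskip
\textbf{Step 3: the lattice $L(M)$ is bounded.} By \eqref{jump_eq},
$$
(1-2\eta)\eta a\Delta^*\le\|Yz^1\|_2\le m\kappa C_0\Delta'=\frac{mC_0\Delta^*}{\iota_\sigma(M)},
$$
so $\iota_\sigma(M)=O(1)$. For any other base $\sigma'$ of $M$, the same argument applies to $\sigma'$ and a sufficiently large set $M'\supseteq M$. It gives $\iota_{\sigma'}(M)\le\iota_{\sigma'}(M')=O(1)$. Thus $\det L(M)=O(1)$, and (Q) applies to $L(M)$.

\medskip
\textbf{Step 4: the induction hypothesis.} We have $\alpha(z)=h'^\top z$ for $h'=Y^\top y/\|y\|_2^2$, and
$$
\|h'\|_\infty\Delta'\le\frac{m\kappa\Delta'}{\|y\|_2}=O(1).
$$
The system $\SC/M$ has $m-r<m$ rows, and its group $\Gamma/\Gamma_M$ is generated by $k$ elements. By Statement 5 of Lemma \ref{contr_lm}, the induction hypothesis applies to it, with an error term $o(1)$. So \eqref{jump_eq} gives a Cramer vector $c'$ of $\SC/M$ with $\alpha(c')\ge1-3\eta$. Put
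$$
\beta=1/\alpha(c')\le1+6\eta,\qquad u'=u-E_\sigma z^0+\beta E_\sigma c'.
$$
The vector $u'\in\ker A$ equals $\beta c'$ outside $M$, equals $u$ on $M\setminus\sigma$, and equals $u_\sigma+\beta f(c')$ on $\sigma$. By \eqref{tail_eq}, \eqref{small_eq} and \eqref{perp_eq},
$$
u'\ge0,\qquad\|u'-u\|_1\le\bigl(\eps+(2m+2)\eps_1\bigr)\Delta^*\le\eta\Delta^*.
$$

The polyhedron $\{x\in u'+\spn L(M)\colon x\ge0\}$ is bounded by Step 3. Let $x^*$ be a vertex that maximizes $h^\top x$. The columns of $A_M$ in its support are independent, so $x^*=\beta E_{\sigma'}c'$ for some base $\sigma'$ of $M$. By Statement 3 of Lemma \ref{contr_lm},
$$
x^*=\frac{\beta}{\iota_{\sigma'}(M)}\,c\qquad\text{with }c\in\CC.
$$
This gives \eqref{goal_eq} and completes the proof of Theorem \ref{main_th}. \qed

\medskip
For later use, note that in Case 2 the restriction of $x^*=tc$ to the complement of $M$ is nonzero and has $l_1$-norm at most $2\eps_1\Delta^*\le\eta\Delta^*$.

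\section{Applications To The Davenport Constant, Graver Bases, And Toric Ideals}\label{app_sec}

In this Section, the group $\GC$ is trivial, and $K\subset\RR^m$ is a convex body with the origin in its interior.

\subsection{The Asymptotic Formula}

\begin{lemma}\label{gen_lm}
For every $F\in\ZZ^{m\times(m+1)}$ of rank $m$ there is $F_0\in\ZZ^{m\times(m+1)}$ such that the columns of $pF+F_0$ generate $\ZZ^m$ for all $p\in\ZZ$.
\end{lemma}
The proof is given in the Appendix.

\begin{theorem}\label{asymp_th}
As $N\to\infty$, we have $\Dav(NK\cap\ZZ^m)=(V(K)+o(1))N^m$.
\end{theorem}
\begin{proof}
Let the columns of $A$ be all the points of $NK\cap\ZZ^m$. Minimal solutions are exactly the minimal zero-sum sequences. We have $\Delta(A)=\Theta(N^m)$ and $\omega(A)=\Omega(N)$, since $K$ contains a ball around the origin. Also $\rho(\one)\le V(K)N^m$. Theorem \ref{main_th} with $h=\one$ gives the upper bound.

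For the lower bound, take a simplex attaining $V(K)$. Shrink it slightly towards the origin, translate it slightly, and perturb its vertices. We obtain a rational simplex in the interior of $K$ that has the origin in its interior, with normalized volume $V'$ as close to $V(K)$ as we wish. Write its vertices as the columns of $F/q$, where $F$ is an integer matrix, and put $B=\lfloor N/q\rfloor F+F_0$.

For large $N$, the columns of $B$ lie in $NK$ and have the origin in the interior of their convex hull. Their Cramer vector $c$ has $\|c\|_1=(V'+o(1))N^m$. By Lemma \ref{gen_lm}, its entries are coprime. So $c$ generates the integer kernel of $B$ and is a minimal solution.
\end{proof}

\begin{corollary}\label{cube_cor}
Let $m\ge1$ be fixed.
\begin{enumerate}
\item We have $\Dav([-N,N]^m\cap\ZZ^m)=(H_{m+1}+o(1))N^m$. For integer $N$, this is also the largest $l_1$-norm of a Graver basis element of a matrix with $m$ rows and entries in $[-N,N]$.
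\item For the Euclidean unit ball, $V(K)=(m+1)^{(m+1)/2}m^{-m/2}$.
\item The ball is non-degenerate. The cube is non-degenerate if a Hadamard matrix of order $m+1$ exists.
\end{enumerate}
\end{corollary}
\begin{proof}
If the columns of $B$ are the vertices of a simplex, then its normalized volume is $|\det\binom{\one^\top}{B}|$. For the cube, this is at most $H_{m+1}$ by multilinearity. Conversely, let $B$ consist of the last $m$ rows of a $\pm1$-matrix with determinant $H_{m+1}$. Change the signs of its columns so that $\ker B$ contains a nonzero nonnegative vector. Then the simplex contains the origin, and its normalized volume is the sum of the absolute values of the $m\times m$ minors of $B$. This sum is at least $H_{m+1}$. The identification with Graver bases was explained in the Introduction.

If a Hadamard matrix exists, then every maximizer gives equality in Hadamard's inequality. So its rows are orthogonal, $B\one=0$, and the origin is the centroid.

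For the ball, let $\tilde B$ be obtained from $B$ by subtracting the centroid from each column. Then $\operatorname{tr}(\tilde B\tilde B^\top)\le m+1$, and equality requires the centroid to be zero. By the AM--GM inequality,
$$
\det\binom{\one^\top}{B}^2=(m+1)\det(\tilde B\tilde B^\top)\le(m+1)\Bigl(\frac{m+1}{m}\Bigr)^m.
$$
The regular simplex attains this bound, and every maximizer has its centroid at the origin.
\end{proof}

\subsection{The Exact Value For Non-Degenerate Bodies}

\begin{theorem}\label{exact_th}
Let $K$ be non-degenerate. For all sufficiently large $N$, the value $\Dav(NK\cap\ZZ^m)$ is attained by a sequence with exactly $m+1$ distinct terms.
\end{theorem}
\begin{proof}
Put $V=V(K)$. By compactness, there is $\mu\in(0,1)$ with the following property. If a simplex in $K$ contains the origin and has normalized volume at least $(1-\mu/2)V$, then all barycentric coordinates of the origin are at least $\mu$.

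Suppose that the Theorem fails along a sequence $N\to\infty$. Let $A$ be as in Theorem \ref{asymp_th}, and let $u$ be a minimal solution with the largest $l_1$-norm. Then $\|u\|_1=(V+o(1))N^m$ and $\Delta^*=\Theta(N^m)$. Section \ref{main_sec} derives \eqref{goal_eq} using the violation of \eqref{main_eq} only to ensure $\|u\|_1=\Omega(\Delta^*)$. So that derivation applies here, with $h=\one$.

Take $\eta$ small in terms of $K$. In this paragraph, the constants in $O(\eta)$ depend only on $K$. Since $\|c\|_1\le VN^m$, inequality \eqref{goal_eq} gives $t\ge1-O(\eta)$ and
$$
T:=\|c\|_1\ge(1-O(\eta))VN^m\ge(1-\mu/2)VN^m.
$$
Hence the support $J$ of $c$ has $m+1$ elements, and $c_i\ge\mu T$ for $i\in J$. This excludes Case 2, where $tc$ has a nonzero entry of size at most $\eta\Delta^*$. So we are in Case 1, and we use the notation of Subsection \ref{case1_subs}. By \eqref{case1_eq}, $\varphi(c)=1$ and $1-O(\eta)\le\beta\le1+2\eta$.

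Along a subsequence, $J\subseteq M$ is constant. Since $\varphi(c)=1$, the entries of $c$ are coprime. So the columns of $A_J$ generate $\ZZ^m$, and $c$ is a minimal solution with $m+1$ distinct terms. To get a contradiction, we show that $\|u\|_1\le T$.

For each column $j$, there is a unique $w_j\in\ZZ^J$ with $A_Jw_j=A_j$ and $1\le\one^\top w_j\le T$. Put
$$
\theta_j=\one^\top w_j/T\in[1/T,1],\qquad\Phi(x)=\theta^\top x.
$$
For $x\in\ker A$, we have $\sum_jx_jw_j=\Phi(x)c$. Hence $\Phi$ takes integer values on solutions, and $\Phi(c)=1$. As $\|u\|_1\le T\Phi(u)$, it suffices to prove that $\Phi(u)=1$.

\medskip
\textbf{Step 1: the numbers $\theta_j$ with $u_j>0$ stay away from $1$.} For $j\in J$, we have $\theta_j=1/T$. Let $j\notin J$ and $w=w_j-c$, so that $\one^\top w\le0$. Suppose that $w$ has a positive entry. Among the indices $i$ with $w_i>0$, choose one that minimizes $c_i/w_i$, where $w_i$ denotes the $i$-th entry of $w$. The vector
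$$
\tilde c=w_ic+c_i(e_j-w)
$$
is nonnegative, lies in $\ker A$, and is supported in $(J\setminus i)\cup j$. Its $j$-th entry is $c_i=|\det A_{J\setminus i}|$, so it is a Cramer vector. But
$$
\|\tilde c\|_1\ge T+c_i\ge(1+\mu)(1-\mu/2)VN^m>VN^m,
$$
which is impossible. Therefore $w\le0$, and $e_j-w$ is a nonnegative solution with $\|w\|_1=(1-\theta_j)T$. We have $u_i=\Omega(T)$ for $i\in J$. So the minimality of $u$ gives a constant $\delta>0$ such that $\theta_j\le1-\delta$ whenever $u_j>0$.

\medskip
\textbf{Step 2: $\Phi=\varphi$ on $\spn L$.} We have $L=L_0\oplus\ZZ c$. For $j\in M\setminus J$, the vector $e_j-w_j$ lies in $L$. So it is congruent modulo $c$ to the unique vector of $L_0$ that equals $e_j$ outside $J$. That vector is constant along the sequence, hence $T\theta_j$ is congruent to a constant modulo $T$. By Step 1, $\theta_j=O(1/T)$ for all $j\in M$. Thus $\Phi$ is both integer and $o(1)$ on a fixed basis of $L_0$, so it vanishes on $L_0$. Together with $\Phi(c)=\varphi(c)$, this proves the claim.

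In particular, $\theta_ju'_j\le\Phi(u')=\beta\le2$ for $j\in M$. So $\theta_j\le4/(a\Delta^*)$ for $j\in\sigma$. The group $\Gamma/\Gamma_M$ is trivial, so every integer vector $z$ is a solution of $\SC/M$. By \eqref{Ysmall_eq},
\begin{equation}\label{Phi_eq}
|\Phi(E_\sigma z)-\theta^\top z|\le\eta\qquad\text{for }0\le z\le z^0.
\end{equation}

\medskip
\textbf{Step 3: $\Phi(u)=1$.} Suppose that $\Phi(u)\ge2$. Since $\Phi(u)=\beta+\Phi(E_\sigma z^0)$, inequality \eqref{Phi_eq} gives $\theta^\top z^0\ge1/2$. Hence there is an integer vector $z$ with $0\le z\le z^0$ of one of two kinds:
\begin{itemize}
\item $z=e_j$ with $1/4\le\theta_j\le1-\delta$;
\item $1/4\le\theta^\top z\le1/2$.
\end{itemize}
Put $\xi=1-\Phi(E_\sigma z)$ and $x=E_\sigma z+(\xi/\beta)u'$. Then $\Phi(x)=1$.

For the first kind, $\|Yz\|_\infty=O(1)$, so $\xi=1-\theta_j+o(1)\in[\delta/2,\,3/4+\eta]$. For the second kind, $\xi\in[1/2-\eta,\,3/4+\eta]$, and $|(Yz)_j|\le\eta u_j$ for $j\in\sigma$ by \eqref{Ysmall_eq}. In both cases, \eqref{uprime_eq} shows that $x$ is deep when $\eta$ is small.

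The solutions that equal $z$ outside $M$ form a coset of $L$ in $x+\spn L$. By Step 2, those with $\Phi=1$ form a coset of $L_0$ in $x+\spn L_0$. One of them is within $O(1)$ of $x$, which contradicts (P).
\end{proof}

\subsection{Torus Invariants And Toric Ideals}

The \emph{lattice width} of a polytope $P\subset\RR^d$ is the minimum of $\max_Py^\top x-\min_Py^\top x$ over the nonzero $y\in\ZZ^d$. We put $\Vol(P)=d!\vol(P)$.

\begin{corollary}\label{alg_cor}
For all $d\ge1$ and $\eps>0$ there is $W$ such that the following holds for every finite set $X\subset\ZZ^d$ whose convex hull $P$ has lattice width at least $W$.
\begin{enumerate}
\item The invariants of a $d$-dimensional torus acting with the set of weights $X$ are generated in degree at most $(1+\eps)\Vol(P)$.
\item Every element of the Graver basis of the homogeneous toric ideal of $X$ has degree at most $(1+\eps)\Vol(P)$. Hence the same holds for its minimal generators and for all its reduced Gr\"obner bases.
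\end{enumerate}
\end{corollary}
\begin{proof}
For Statement 1, let the columns of $A$ be the weights. The invariants are generated by the monomials whose exponents are minimal solutions. We may assume that $0\in P$, since otherwise all invariants are constant. For nonzero integer $y$, we have $\|A^\top y\|_\infty\ge W/2$. So $\Delta(A)$ and $\omega(A)$ are at least $W/2$. Both $\Delta(A)$ and $\rho(\one)$ are at most $\Vol(P)$, and Theorem \ref{main_th} applies with $h=\one$.

For Statement 2, let $A$ have the columns $(1,x)$ for $x\in X$. Then $W/2\le\omega(A)\le\Delta(A)\le\Vol(P)$. Let $g$ be a Graver basis element. Its binomial has degree $\|g\|_1/2$. Change the signs of the columns with $g_j<0$. This preserves $\Delta(A)$ and $\omega(A)$ and turns $g$ into a minimal solution.

For a Cramer vector with index set $J$, its $l_1$-norm is the sum of the normalized volumes of the simplices spanned by the sets $J\setminus j$. The full-dimensional ones form the two triangulations of the convex hull of these $d+2$ points. So $\rho(\one)\le2\Vol(P)$, and Theorem \ref{main_th} applies again. The last claim holds because the Graver basis contains every reduced Gr\"obner basis \cite{Sturmfels}.
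\end{proof}

If $X$ affinely generates $\ZZ^d$, then $\Vol(P)$ is the degree of its projective toric variety.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{split_lm}]
Call the marked sub-sequences and the remaining single terms \emph{atoms}. Consider the assignments of weights from $[0,1]$ to the atoms such that the weighted sum is $\Sigma(T)/2$ and the marked atoms have total weight $q/2$. They form a polytope, which contains the assignment with all weights equal to $1/2$. At a vertex, at most $m+1$ weights are fractional. So at least $q/2-m-1$ marked atoms have weight $1$, and at least $q/2-m-1$ have weight $0$.

Break the fractional atoms into single terms, each inheriting the weight of its atom. Keeping the weighted sum, move the weights of these terms to a vertex again. At most $m$ of them remain fractional. Round these arbitrarily, and let $T_1$ consist of the terms of weight $1$. The rounding changes the sum by a vector of norm at most $m$.
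\end{proof}

\begin{proof}[Proof of Lemma \ref{gen_lm}]
Let $F=P\,(S\ 0)\,Q$ be the Smith Normal Form decomposition, with unimodular $P$ and $Q$. Put $F_0=P\,(0\ I)\,Q$, where $I$ is the identity matrix of order $m$. The last $m$ columns of $p\,(S\ 0)+(0\ I)$ form a lower triangular matrix with unit diagonal. So the columns of $p\,(S\ 0)+(0\ I)$ generate $\ZZ^m$, and multiplication by $P$ and $Q$ preserves this property.
\end{proof}

\end{document}
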